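\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\Cc}{C_{\mathrm{c}}}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The groupoid characterization of pseudodifferential operators]{A short proof of the groupoid characterization of pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

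\begin{document}

\begin{abstract}
Van Erp and Yuncken showed that an operator on a manifold is a classical pseudodifferential operator exactly when its kernel extends to the tangent groupoid so as to be homogeneous for the zoom action, up to smooth densities. We give a short, self-contained proof. One dyadic series makes the Fourier transform of such an extension exactly homogeneous under dilation by $2$. Taylor's formula in the deformation parameter then gives the whole symbol expansion, with its remainder estimates. The converse follows from the same formula and Borel's lemma. The proof also shows that homogeneity need only be assumed for the two zoom factors $2$ and $3$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give an elementary proof of the theorem of van Erp and Yuncken \cite{vEY} that describes classical pseudodifferential operators by means of Connes' tangent groupoid \cite{Con}. Their theorem replaces symbol estimates and asymptotic expansions by one homogeneity condition, and it is the model for their calculus on filtered manifolds.

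The proof below uses the Fourier transform, a geometric series, Taylor's formula and Borel's lemma. It takes from \cite{vEY} only the definitions.

\subsection{Outline of the strategy}

Consider first a differential operator of order $m$ on $\RR^n$. Its symbol is $a=a_0+\dots+a_m$, where $a_j(x,\xi)$ is a homogeneous polynomial of degree $m-j$ in $\xi$. The function
\[
 u(x,\xi,t)=\sum_j t^j a_j(x,\xi)
\]
is homogeneous of degree $m$ in $(\xi,t)$. Its value at $t=1$ is $a$, and its Taylor coefficients at $t=0$ are the $a_j$. The inverse Fourier transform of $u$ in $\xi$ is a family of distributions $\PP$ on the tangent groupoid, and the homogeneity of $u$ says that $\alpha_{\lambda*}\PP=\lambda^m\PP$, where $\alpha$ is the zoom action. Allowing a smooth error in this equation gives all classical operators. The notation in the following statement is recalled in Section~\ref{sec:prelim}.

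\begin{theorem}[van Erp--Yuncken]\label{thm:main}
Let $M$ be a smooth manifold without boundary, let $m\in\RR$, and let $P\in\sE'_r(M\times M)$. Then $P$ is the kernel of a classical pseudodifferential operator of order $m$ if and only if $P=\PP_1$ for some $\PP\in\sE'_r(\TT M)$ such that
\begin{equation}\label{eq:hom}
 F_\lambda:=\lambda^{-m}\alpha_{\lambda*}\PP-\PP
 \quad\text{is a smooth density for every }\lambda>0.
\end{equation}
Moreover, $\PP$, and hence every $F_\lambda$, can be chosen properly supported if and only if $P$ is properly supported.
\end{theorem}

The properly supported case is \cite[Theorem 2]{vEY}, with the support conditions of \cite[Definition 18]{vEY}; see also Remark~\ref{rem:supports}.

Both directions of the proof rest on one observation. Suppose that $A(x,\xi,t)$ is smooth for $\xi\ne0$ and satisfies $A(x,2\xi,2t)=2^mA(x,\xi,t)$ for $|t|\le1$. Then every $t$-derivative gains one power of $|\xi|^{-1}$, so Taylor's formula on $0\le t\le1$ is an asymptotic expansion of $A|_{t=1}$ as $|\xi|\to\infty$. Given $\PP$, we obtain such an $A$ by adding one rapidly convergent series to its Fourier transform. Given a classical symbol, we obtain such an $A$ from Borel's lemma.

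\subsection{Earlier work and structure of the paper}

The proof in \cite{vEY} first shows, by a Baire category argument and a regularization, that $F_\lambda$ depends smoothly on $\lambda$. This is used to normalize $\PP$ for large $t$, so that a structure theorem for functions homogeneous modulo the Schwartz class applies (\cite[Proposition 2.2]{Tay}; see also \cite{BG}). The expansion is then extracted by an induction. The converse uses the asymptotic completeness and the regularity theory of the groupoid calculus. Couchet and Yuncken \cite{CY} isolated the symbolic part of the theorem and proved it for graded dilations. They start from functions already normalized for large $t$, and use the structure theorem, an induction, and a specially adapted asymptotic sum. The present proof needs no regularity in $\lambda$, no normalization, no structure theorem and no induction, and Borel's lemma is its only asymptotic summation.

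Several of our ingredients have been used before. Taylor expansion at $t=0$ and Borel's lemma are the tools with which Debord and Skandalis treat their earlier characterization of classical operators as integrals of smooth functions over the zoom action; see \cite{DS14} and \cite[\S3.4.2]{DS19}. McDonald \cite{McD} relates such integrals to \eqref{eq:hom} through the generator of the action, which involves differentiating in $\lambda$. For applications of this circle of ideas to residues and traces, see \cite{Moh,McD}. Our series is a dyadic version, cut off in $t$, of the usual limit argument behind the structure theorem, and a dyadic telescoping sum also occurs in \cite[\S6]{vEY}. Formula \eqref{eq:A} is the familiar description of classical symbols by radial compactification \cite{Mel}. Recovering a symbol by testing against exponentials goes back to H\"ormander \cite{H65}. What we add is the remark that the single series \eqref{eq:R} leads directly from \eqref{eq:hom} to Taylor's formula, and that one lemma then serves for both implications.

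Section~\ref{sec:prelim} recalls the definitions. Section~\ref{sec:symbols} contains the analysis, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Section~\ref{sec:variations}, which is not needed for the theorem, discusses weaker hypotheses.

\section{Distributions on the tangent groupoid}\label{sec:prelim}

\subsection{Fibred distributions}

Let $G$ be a Lie groupoid with range and source maps $r,s:G\to G^{(0)}$. As in \cite{LMV,vEY}, $\sE'_r(G)$ is the space of continuous maps
\[
 C^\infty(G)\to C^\infty(G^{(0)}),\qquad f\mapsto\ip{\PP,f},
\]
that are $C^\infty(G^{(0)})$-linear for the module structure given by $r$. Such a $\PP$ is a smooth family of distributions on the $r$-fibres. By continuity, the values of $\ip{\PP,f}$ over a compact set depend only on $f$ near a compact subset of $G$, so $r$ is proper on $\supp\PP$. We call $\PP$ \emph{properly supported} if $s$ is also proper on $\supp\PP$, and \emph{smooth} if $\PP$ is given by integration against a smooth density along the $r$-fibres.

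For $G=M\times M$, with $r(x,y)=x$ and $s(x,y)=y$, these are the kernels of the continuous operators on $C^\infty(M)$. We use the same letter for an operator and its kernel.

\subsection{The zoom action}

Let $n=\dim M$. The tangent groupoid is
\[
 \TT M=(TM\times\{0\})\ \sqcup\ (M\times M\times\RR^\times),
\]
with unit space $M\times\RR$. If $U$ is a chart of $M$, identified with an open subset of $\RR^n$, then $\TT U$ is a chart of $\TT M$:
\[
 \TT U\cong\{(x,z,t)\in\RR^n\times\RR^n\times\RR \mid x\in U,\ x-tz\in U\}.
\]
Here $(x,z,t)$ stands for $(x,x-tz,t)\in M\times M\times\RR^\times$ if $t\neq0$, and for $z\in T_xM$ if $t=0$. Thus $r(x,z,t)=(x,t)$ and $s(x,z,t)=(x-tz,t)$. For $t\ne0$, we write $\PP_t\in\sE'_r(M\times M)$ for the restriction of $\PP\in\sE'_r(\TT M)$ to the slice at $t$.

The \emph{zoom action} consists of the automorphisms $\alpha_\lambda$, $\lambda>0$, which send $(x,y,t)$ to $(x,y,t/\lambda)$ for $t\neq0$. In the charts, and on distributions,
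\begin{equation}\label{eq:zoom}
\begin{aligned}
 \alpha_\lambda(x,z,t)&=(x,\lambda z,t/\lambda),\\
 \ip{\alpha_{\lambda*}\PP,f}(x,t)&=\ip{\PP,f\circ\alpha_\lambda}(x,\lambda t).
\end{aligned}
\end{equation}
For $\phi,\psi\in\Cc^\infty(U)$, the cut-off
\begin{equation}\label{eq:theta}
 \theta(x,z,t)=\phi(x)\,\psi(x-tz)
\end{equation}
is a smooth $\alpha$-invariant function on $\TT M$ with support in $\TT U$.

\subsection{Classical operators}

We consider functions of $(x,\xi,t)\in\RR^n\times\RR^n\times\RR$ that are smooth at least for $\xi\ne0$, and that may be independent of $t$. \emph{Every $O$-estimate is understood for $|\xi|\ge1$, uniformly for $(x,t)$ in compact sets.} The \emph{weight} of a derivative $D=\partial_x^\mu\partial_\xi^\nu\partial_t^j$ is $w(D)=|\nu|+j$. A function $v$ is \emph{negligible} if $Dv=O(|\xi|^{-N})$ for all $D$ and $N$.

For functions of $(x,\xi)$, the notation $a\sim\sum_{j\geq0}a_j$ means that
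\begin{equation}\label{eq:exp}
 \partial_x^\mu\partial_\xi^\nu\Big(a-\sum_{j<N}a_j\Big)=O(|\xi|^{m-N-|\nu|})
 \qquad\text{for all }\mu,\nu\text{ and }N\ge0.
\end{equation}
A \emph{classical symbol of order $m$} is an $a\in C^\infty(\RR^n\times\RR^n)$ that has such an expansion with $a_j(x,\lambda\xi)=\lambda^{m-j}a_j(x,\xi)$ for all $\lambda>0$.

Given $P\in\sE'_r(M\times M)$, a chart $U$ and $\phi,\psi\in\Cc^\infty(U)$, the \emph{symbol} of $\phi P\psi$ is
\begin{equation}\label{eq:symbol}
 a(x,\xi)=\int_{y}\phi(x)P(x,y)\psi(y)\,e^{-i(x-y)\cdot\xi}.
\end{equation}
By Fourier inversion, $\phi P\psi$ has kernel $\check a(x,x-y)\,dy$, where $\check{\ }$ denotes the inverse Fourier transform from $\xi$ to $z$. The following is the usual definition \cite[\S18.1]{H3}. Charts are not required to be connected.

\begin{definition}
The operator $P$ is a \emph{classical pseudodifferential operator of order $m$} if \eqref{eq:symbol} is a classical symbol of order $m$ for all $U,\phi,\psi$.
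\end{definition}

We need one standard fact about kernels.

\begin{lemma}\label{lem:kernel}
Let $u\in C^\infty(\RR^{2n+1})$ satisfy $Du=O(|\xi|^{m-w(D)})$ for all $D$. Then $\check u(x,z,t)$ is smooth for $z\ne0$. If $u$ is negligible, then $\check u$ is smooth everywhere.
\end{lemma}

\begin{proof}
The inverse Fourier transform of $(-\Delta_\xi)^Nu$ is $|z|^{2N}\check u$. By differentiation under the integral, it is of class $C^k$ when $2N>m+n+k$. If $u$ is negligible, the same argument applies with $N=0$ for every $k$.
\end{proof}

Any two points of $M$ lie in a common chart, so the kernel of a classical operator is smooth off the diagonal.

\section{Homogeneous extensions of symbols}\label{sec:symbols}

Put
\[
 (Z_\lambda v)(x,\xi,t)=\lambda^{-m}v(x,\lambda\xi,\lambda t),\qquad\lambda>0.
\]
These operators form a group, and they preserve the negligible functions.

\subsection{Taylor's formula}

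\begin{lemma}\label{lem:taylor}
Let $\tau\geq1$. Suppose that $A$ is smooth for $\xi\ne0$ and that $Z_2A=A$ for $|t|\le\tau$. Then, for every $D$,
\begin{equation}\label{eq:est}
 DA=O(|\xi|^{m-w(D)})\qquad\text{for }|t|\le\tau.
\end{equation}
Moreover, $A|_{t=1}\sim\sum_jA_j$, where $A_j=\frac1{j!}\partial_t^jA|_{t=0}$.
\end{lemma}

\begin{proof}
Given $|\xi|\ge1$, choose $k\ge0$ with $2^k\le|\xi|<2^{k+1}$. Differentiating $Z_2A=A$ and applying the result $k$ times gives
\[
 (DA)(x,\xi,t)=2^{k(m-w(D))}\,(DA)(x,2^{-k}\xi,2^{-k}t),\qquad |t|\le\tau.
\]
The point $(2^{-k}\xi,2^{-k}t)$ lies in the compact set $\{1\le|\xi|\le2,\ |t|\le\tau\}$. This proves \eqref{eq:est}, and with it the case $N=0$ of \eqref{eq:exp}. For $N\geq1$,
\[
 A|_{t=1}-\sum_{j<N}A_j=\frac1{(N-1)!}\int_0^1(1-t)^{N-1}\,\partial_t^NA\,dt,
\]
and \eqref{eq:exp} follows from \eqref{eq:est} with $D=\partial_x^\mu\partial_\xi^\nu\partial_t^N$.
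\end{proof}

\subsection{Restriction to $t=1$}

Fix $\rho\in\Cc^\infty(\RR)$ with $\rho=1$ on $[-1,1]$.

\begin{proposition}\label{prop:restrict}
Let $u\in C^\infty(\RR^{2n+1})$, and suppose that $Z_\lambda u-u$ is negligible for every $\lambda>0$. Then $u|_{t=1}$ is a classical symbol of order $m$.
\end{proposition}

\begin{proof}
Put $g=\rho(t)(Z_2u-u)$ and
\begin{equation}\label{eq:R}
 R=\sum_{k\ge0}Z_{2^k}\,g .
\end{equation}
The function $g$ is smooth and negligible, and its support is bounded in $t$. Hence, for $x$ in a compact set and any $N\geq0$, we have $|Dg|\le C|\xi|^{-N}$ for \emph{all} $t$ and all $\xi\ne0$. It follows that
\[
 |D(Z_{2^k}g)|\le C\,2^{k(w(D)-m-N)}\,|\xi|^{-N},
\]
which is summable in $k$ for large $N$. So $R$ is smooth for $\xi\neq0$ and negligible.

Let $A=u+R$. Since $Z_2R-R=-g$, we have $Z_2A=A$ for $|t|\le1$. Lemma~\ref{lem:taylor} gives $A|_{t=1}\sim\sum_jA_j$, and therefore $u|_{t=1}\sim\sum_jA_j$.

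It remains to see that $A_j$ is homogeneous. Fix $\lambda>0$. The function $Z_\lambda A-A$ is negligible, and hence so is its $j$th Taylor coefficient at $t=0$,
\[
 h(x,\xi)=\lambda^{j-m}A_j(x,\lambda\xi)-A_j(x,\xi).
\]
But $A_j(x,2\xi)=2^{m-j}A_j(x,\xi)$, so $h(x,\xi)=2^{k(j-m)}h(x,2^k\xi)$ for all $k$. Letting $k\to\infty$ gives $h=0$.
\end{proof}

\subsection{Extension from $t=1$}

Recall Borel's lemma \cite[Theorem 1.2.6]{H1}: for any smooth functions $b_0,b_1,\ldots$ on a manifold $X$, there is $b\in C^\infty(X\times\RR)$ with $\frac1{j!}\partial_t^jb|_{t=0}=b_j$ for all $j$. Indeed, the derivatives of order less than $j$ of $b_j\,t^j\rho(t/\epsilon_j)$ tend to zero locally uniformly as $\epsilon_j\to0$. So $b=\sum_jb_j\,t^j\rho(t/\epsilon_j)$ converges in $C^\infty$ if the $\epsilon_j$ decrease fast enough.

\begin{proposition}\label{prop:extend}
For every classical symbol $a$ of order $m$ there is $u\in C^\infty(\RR^{2n+1})$ such that $Du=O(|\xi|^{m-w(D)})$ for all $D$, and such that $u|_{t=1}-a$ and all the $Z_\lambda u-u$ are negligible.
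\end{proposition}

\begin{proof}
Let $a\sim\sum_ja_j$ be the homogeneous expansion. Apply Borel's lemma to the restrictions of the $a_j$ to $X=\RR^n\times S^{n-1}$, and put
\begin{equation}\label{eq:A}
 A(x,\xi,t)=|\xi|^m\,b\Big(x,\frac{\xi}{|\xi|},\frac{t}{|\xi|}\Big).
\end{equation}
Then $Z_\lambda A=A$ for all $\lambda$, and $A_j=a_j$. Let $u=\chi(\xi)A$, where $\chi$ is smooth, vanishes near $0$, and equals $1$ for $|\xi|\ge1$. Then $Z_\lambda u-u$ vanishes for large $|\xi|$. Lemma~\ref{lem:taylor} applies to $A$ for every $\tau$. It gives the estimates on $u$, and shows that $u|_{t=1}$ has the same expansion as $a$.
\end{proof}

\section{Comparison with the classical calculus}\label{sec:proof}

We now prove Theorem~\ref{thm:main}.

\subsection{From the groupoid to symbols}\label{sec:forward}

Suppose that $\PP$ satisfies \eqref{eq:hom}, and let $P=\PP_1$. Fix a chart $U$ and $\phi,\psi\in\Cc^\infty(U)$. With $\theta$ as in \eqref{eq:theta}, put
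\[
 e_\xi=\theta\,e^{-iz\cdot\xi}\in C^\infty(\TT M),\qquad
 u(x,\xi,t)=\ip{\PP,e_\xi}(x,t).
\]
The map $\xi\mapsto e_\xi$ is smooth, and $u$ vanishes for $x\notin\supp\phi$. So $u$ extends by zero to a smooth function on $\RR^{2n+1}$. Its restriction to $t=1$ is the symbol \eqref{eq:symbol} of $\phi P\psi$.

Since $e_\xi\circ\alpha_\lambda=e_{\lambda\xi}$, formula \eqref{eq:zoom} gives
\[
 (Z_\lambda u-u)(x,\xi,t)=\ip{F_\lambda,e_\xi}(x,t).
\]
This is the Fourier transform in $z$ of $\theta F_\lambda$. That density is smooth, and over any compact set of $(x,t)$ its support is a compact subset of $\TT U$, because $r$ is proper on $\supp F_\lambda$. Its Fourier transform is therefore negligible. By Proposition~\ref{prop:restrict}, $u|_{t=1}$ is a classical symbol of order $m$. Thus $P$ is classical of order $m$. If $\PP$ is properly supported, so is its restriction $P$.

\subsection{From symbols to the groupoid}

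Suppose that $P$ is classical of order $m$. Fix a chart $U$ and $\phi,\psi\in\Cc^\infty(U)$ with $\psi=1$ near $\supp\phi$. We first extend $\phi P$ modulo a smooth kernel.

Let $a$ be the symbol of $\psi P\psi$, and let $u$ be given by Proposition~\ref{prop:extend}. Choose $\kappa\in\Cc^\infty(\RR^n)$ equal to $1$ near $0$. With $\theta$ as in \eqref{eq:theta}, put $\QQ=\theta\,\kappa(z)\,\check u\,dz$, that is,
\[
 \ip{\QQ,f}(x,t)=(2\pi)^{-n}\int u(x,\xi,t)
 \Big(\int e^{iz\cdot\xi}\,\kappa(z)\,(\theta f)(x,z,t)\,dz\Big)d\xi .
\]
Over a compact interval of $t$, the support of $\theta\kappa$ is a compact subset of $\TT U$. So the inner integral is negligible, with bounds given by seminorms of $f$, while the derivatives of $u$ grow polynomially in $\xi$. Hence $\QQ$ is a properly supported element of $\sE'_r(\TT M)$.

By \eqref{eq:zoom}, the Fourier transform turns $\lambda^{-m}\alpha_{\lambda*}$ into $Z_\lambda$. As $\theta$ is invariant, we obtain
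\[
 \lambda^{-m}\alpha_{\lambda*}\QQ-\QQ
 =\theta\,\Big(\kappa(z/\lambda)\,(Z_\lambda u-u)^{\vee}
   +\big(\kappa(z/\lambda)-\kappa(z)\big)\,\check u\Big)\,dz .
\]
Both terms are smooth by Lemma~\ref{lem:kernel}, since $Z_\lambda u-u$ is negligible and $\kappa(z/\lambda)-\kappa(z)$ vanishes near $z=0$. So $\QQ$ satisfies \eqref{eq:hom}. The same lemma shows that $\kappa\,\check u|_{t=1}-\check a$ is smooth. Thus, modulo smooth kernels,
\[
 \QQ_1\equiv\phi(x)\psi(y)\,\check a(x,x-y)\,dy=\phi P\psi^2\equiv\phi P,
\]
where the last step holds because $P$ is smooth off the diagonal.

Now take a locally finite cover of $M$ by charts $U_i$ and a partition of unity $\phi_i\in\Cc^\infty(U_i)$. Let $\QQ^i$ be the distribution just constructed for $\phi_i$. It is supported in $\TT U_i$, so only finitely many $\QQ^i$ meet the preimage of a given compact set under $r$ or $s$. Therefore $\sum_i\QQ^i$ is properly supported and satisfies \eqref{eq:hom}, and $S=P-\sum_i\QQ^i_1$ is smooth. Choose $\eta\in\Cc^\infty((0,\infty))$ with $\eta(1)=1$. Then $\eta(t)S$ is a smooth element of $\sE'_r(\TT M)$ that vanishes near $t=0$. Hence
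\[
 \PP=\sum_i\QQ^i+\eta(t)S
\]
satisfies \eqref{eq:hom}, and $\PP_1=P$. If $P$ is properly supported, then so are $S$ and $\PP$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Variations on the hypotheses}\label{sec:variations}

Since the argument uses one value of $\lambda$ at a time, it proves slightly more.

\begin{corollary}
Let $\PP\in\sE'_r(\TT M)$. If $F_2$ and $F_3$ are smooth, then $\PP_1$ is a classical pseudodifferential operator of order $m$.
\end{corollary}

\begin{proof}
Section~\ref{sec:forward} shows that $Z_2u-u$ and $Z_3u-u$ are negligible. The proof of Proposition~\ref{prop:restrict} then gives $u|_{t=1}\sim\sum_jA_j$, with $A_j(x,\lambda\xi)=\lambda^{m-j}A_j(x,\xi)$ for $\lambda=2,3$. The $\lambda$ with this property form a closed subgroup of $\RR^\times_+$, and $2$ and $3$ generate a dense subgroup.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} holds for complex $m$ with the same proof, on replacing $m$ by its real part in the estimates. This shows that smoothness of $F_2$ alone is not enough. A classical operator of order $m+2\pi i/\log2$ with nonzero principal symbol is not classical of order $m$. It nevertheless has an extension for which $2^{-m}\alpha_{2*}\PP-\PP$ is smooth.
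\end{remark}

\begin{remark}\label{rem:supports}
The support condition on $\PP$ is left implicit in the statement of \cite[Theorem 2]{vEY}. Some such condition is needed for $P$ to be properly supported. On $M=\RR$, a kernel $P=\psi(y)\,dy$ with $0\neq\psi\in\Cc^\infty(\RR)$ is not properly supported, yet it has the smooth extension $\eta(t)P$.

It suffices, however, that $F_2$ be properly supported. For every $k$ we have
\[
 P=2^{km}\,\PP_{2^{-k}}+\sum_{j=1}^k2^{jm}(F_2)_{2^{-j}} .
\]
If $x\ne y$, then $\PP_t$ vanishes near $(x,y)$ for small $t$. Otherwise, as $r$ is proper on $\supp\PP$, the points $(x,y,t)$ would accumulate at a point of $TM\times\{0\}$, where $r=s$. So, off the diagonal, $\supp P$ lies in the image in $M\times M$ of $\supp F_2\cap\{0\le t\le1\}$. Both projections are proper on that image.
\end{remark}

\end{document}
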